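# A short proof of the packing theorem for arithmetic progressions, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(n)$ be the least length of an interval containing disjoint translates of the $n$ progressions $\{d,2d,\dots,\lfloor n/d\rfloor d\}$, $1\le d\le n$. Alon, Dębski, Grytczuk and Przybyło showed that $m(n)\ln n/n^{3/2}$ lies between $4/3-o(1)$ and $5/3+o(1)$. Hou, Liu and Zhao showed that it tends to $4/3$. We give short proofs of both results, quoting only the prime number theorem and the Chinese remainder theorem. The sharp constant comes from centring the progressions that belong to a prime $p$ at $cp^2$, where $c$ is half an odd integer.

## 1. Introduction

For $1\le d\le n$, let $A_d=\{d,2d,\dots,\lfloor n/d\rfloor d\}$. A *copy* of a set is an integer translate of it. A family *packs into length* $m$ if its members have pairwise disjoint copies inside an interval of at most $m$ integers. Let $m(n)$ be the least length into which $A_1,\dots,A_n$ pack.

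The main theorem of Alon, Dębski, Grytczuk and Przybyło is the following.

**Theorem A** ([1, Theorem 1]).
$$\Big(\frac43-o(1)\Big)\frac{n^{3/2}}{\ln n}\le m(n)\le\Big(\frac53+o(1)\Big)\frac{n^{3/2}}{\ln n}.$$

They conjectured that the lower bound is sharp. Hou, Liu and Zhao proved this, and theirs is the best result known.

**Theorem B** ([4, Theorem 1.2]).
$$m(n)=\Big(\frac43+o(1)\Big)\frac{n^{3/2}}{\ln n}.$$

### The known proofs

The upper bound in [1] first reduces the problem to small multiples of primes $p\le\sqrt n$. This uses the Canfield–Erdős–Pomerance theorem on smooth numbers [3]. The primes are then treated two at a time.

The proof in [4] quotes that reduction and treats many primes at a time. A counting argument and a random partition arrange almost all the primes into tuples whose modular inverses satisfy no short linear relation. Residue classes are then chosen inductively, using Banaszczyk's transference theorem [2] for the covering radius of a lattice.

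### What is new

The theorems are not new. Our contribution is a simpler proof of the upper bounds, with two new ingredients.

1. **A reduction without smooth numbers** (Lemma 1). We factor each difference into two factors that are as balanced as possible. The larger factor is then either small or prime. No estimate about primes or smooth numbers enters this step.

2. **A formula for the positions** (Lemma 3). Centring at $cp^2$ handles all pairs in a group of primes at once, and one use of the pigeonhole principle makes room for their multiples. The primes need only be well spaced. This replaces the lattices, the transference theorem, the regularity condition, the random partition and the induction in [4, Lemmas 2.6–2.8].

Theorem A is proved in Sections 2–4. Replacing Section 4 by Section 5 gives Theorem B.

Several ideas are retained from earlier work and are proved again here. The lower bound, the three elementary packing devices in Lemma 1, and the choice of residues in Lemma 2 (up to sign) come from [1]. Working with bounded groups of primes of similar size, and making the possible collision points of their multiples cluster, are features of [4]. Our pigeonhole step is Dirichlet's argument for simultaneous approximation.

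### Notation

Write $[n]=\{1,\dots,n\}$. A *window* is a set of $n$ consecutive integers. We use the following observation.

> **(W)** If $e\mid d$, then $W\cap(u+e\mathbb Z)$ contains a copy of $A_d$, for every window $W$ and every integer $u$.

Indeed, its subset $W\cap(u+d\mathbb Z)$ is a progression with difference $d$ and at least $\lfloor n/d\rfloor$ terms.

Let $p_1<\dots<p_t$ be the primes up to $\sqrt n$. The prime number theorem gives
$$nt\sim\frac{2n^{3/2}}{\ln n},\qquad p_i=\Big(\frac it+o(1)\Big)\sqrt n\quad\text{uniformly for }1\le i\le t. \tag{1}$$
For the second statement, note that $\pi(x\sqrt n)/t\to x$ for each $x\in[0,1]$. The convergence is uniform, because the functions are monotone and the limit is continuous. Now take $x=p_i/\sqrt n$.

Thus the constants $4/3$ and $5/3$ correspond to the lengths $\frac23nt$ and $\frac56nt$.

## 2. The lower bound

Take a packing of length $m(n)$. List the primes up to $\sqrt n$ as $q_1,\dots,q_t$, so that their copies $s_i+A_{q_i}$ satisfy $s_1\le\dots\le s_t$.

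The $i$th copy consists of all integers congruent to $s_i$ modulo $q_i$ in the window $(s_i,s_i+n]$. The copies are disjoint, so by the Chinese remainder theorem the $i$th and $(i+1)$st windows share fewer than $q_iq_{i+1}$ integers. Hence
$$s_{i+1}-s_i>n-q_iq_{i+1}\ge n-\tfrac12(q_i^2+q_{i+1}^2).$$
The packing contains $s_1+q_1$ and $s_t+q_t$. Summing over $i$ and using (1), we get
$$m(n)\ge s_t-s_1-\sqrt n\ge\sum_{i=1}^t(n-p_i^2)-2n=\Big(\frac23+o(1)\Big)nt.$$
This is the lower bound in both theorems.

## 3. Reduction to primes

Put $r=\lfloor n^{1/5}\rfloor$, and let $\mathcal P$ be the set of primes in $(n^{2/5},\sqrt n\,]$. The *bundle* of $p\in\mathcal P$ is the family $A_p,A_{2p},\dots,A_{rp}$. Since $r<p$, a bundle fits in one window by (W). Let $\mu(n)$ be the least length into which all the bundles pack together.

**Lemma 1.** $m(n)\le\mu(n)+O(n^{7/5}\ln n)$. In particular, $m(n)\le\mu(n)+o(nt)$.

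*Proof.* Write each $d\le n^{3/5}$ as $d=ke$, with $k\le e$ and $e$ as small as possible.

Suppose $e$ is composite, say $e=fh$ with $1<f\le h$. Then $d=(kf)h$ and $h<e$, so minimality forces $kf\ge e$. Thus $k\ge h\ge\sqrt e$, and so $e\le d^{2/3}\le n^{2/5}$. There are therefore only three cases.

* **$e\le n^{2/5}$.** For fixed $e$, put $A_{ke}$ in the class $k$ modulo $e$, using (W). As $k\le e$, one window serves for all $k$. This case takes at most $n^{2/5}$ windows.

* **$e\in\mathcal P$.** Then $k\le r$, so $A_d$ belongs to a bundle.

* **$e$ is a prime greater than $\sqrt n$.** Then $k<n^{1/10}$. For fixed $k$, the sets $A_{ke}\subseteq[n]$ are already disjoint, since no element of $[n]$ has two prime factors greater than $\sqrt n$. This case takes at most $n^{1/10}$ windows.

Pack the sets $A_d$ with $d>n^{3/5}$ greedily in a separate interval. The union $X$ of the copies placed so far has at most $\sum_{d\le n}n/d\le n(1+\ln n)$ elements. The forbidden shifts of the next set $A_d$ form the set $X-A_d$. As $|A_d|\le n^{2/5}$, there are at most $N=\lfloor n^{7/5}(1+\ln n)\rfloor$ of them. So one of the shifts $0,1,\dots,N$ is always available, and length $N+n$ suffices.

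Placing all these packings side by side proves the lemma. ∎

## 4. The constant 5/3

**Lemma 2.** The bundles of two primes $p<q$ in $\mathcal P$ pack into length $2n-pq+2r\sqrt n$.

*Proof.* For $k,\ell\in[r]$, use the sets
$$kq+A_{kp}\qquad\text{and}\qquad pq-\ell p-A_{\ell q}.$$
The second is a copy of $A_{\ell q}$, because a progression is symmetric.

Sets of the first kind lie in distinct classes modulo $p$, and sets of the second kind lie in distinct classes modulo $q$. A point in sets of both kinds would give $xp+yq=pq$ with integers $x,y\ge1$. This is impossible, since it forces $p\mid y$ and hence $yq\ge pq$.

As $pq\le n$, all the sets lie in $[\,pq-n-rp,\ n+rq\,]$, which has at most the stated length. ∎

*Proof of Theorem A.* Apply Lemma 2 to each pair $p_{2i-1},p_{2i}$ contained in $\mathcal P$. At most two bundles remain, and each gets its own window. Since $r\sqrt n=o(n)$, (1) gives
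$$\mu(n)\le2n+\sum_{i\le t/2}\Big(2-\frac{4i^2}{t^2}+o(1)\Big)n=\Big(\frac56+o(1)\Big)nt.$$
Lemma 1 and Section 2 complete the proof. ∎

## 5. The constant 4/3

The idea is as follows. Let $c$ be half an odd positive integer, and give each prime $p$ the window centred at $cp^2$. If $p<q$, then $cpq$ lies between the two centres, and it is exactly halfway between two consecutive multiples of $pq$. Once the centres are far enough apart, the overlap of the two windows is trapped between those multiples. The multiples of $p$ in the first window then miss the multiples of $q$ in the second.

**Lemma 3.** Let $K\ge2$ be an integer, and let $n$ be so large that $r\ge K^{K^2}$. Let $1\le a\le b\le\sqrt n$ and $g>0$. Let $Q\subseteq\mathcal P\cap[a,b]$ consist of $K$ primes, any two of which differ by at least $g$. Then their bundles pack into length
$$\Big(n-a^2+\frac{4n}K\Big)\frac{b^2-a^2}{2ag}+2n.$$

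*Proof.* **Windows.** Let $c$ be the least element of $\mathbb Z+\frac12$ such that
$$2cag\ge n-a^2+\frac{4n}K. \tag{2}$$
Then $c>0$. For $p\in Q$, let $W_p$ be the window $\mathbb Z\cap(cp^2-n/2,\ cp^2+n/2]$. These windows lie in an interval of at most $c(b^2-a^2)+n+1$ integers. This is at most the stated length, by the minimality of $c$ and the inequality $b^2-a^2+1\le n$.

**Residues.** For $u\in[r^2]$ and $p<q$ in $Q$, define the integer $z_{pq}(u)\in[0,pq)$ by
$$z_{pq}(u)\equiv u\pmod p,\qquad z_{pq}(u)\equiv0\pmod q.$$
Colour $u$ by the list of the numbers $\lfloor Kz_{pq}(u)/n\rfloor\in\{0,\dots,K-1\}$, taken over all pairs $p<q$. There are at most $K^{K^2}\le r$ colours. So some $r$ distinct numbers $u_1,\dots,u_r\in[r^2]$ have the same colour.

For $p\in Q$ and $k\in[r]$, use (W) to place a copy of $A_{kp}$ in
$$W_p\cap(u_k+p\mathbb Z).$$

**Disjointness.** Copies belonging to the same prime $p$ lie in distinct classes modulo $p$, because $r^2<p$. Suppose that $x$ lies in the copies of both $A_{kp}$ and $A_{\ell q}$, where $p<q$. Put
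$$z=z_{pq}(u_k)-z_{pq}(u_\ell)+u_\ell.$$
Like $x$, the number $z$ is congruent to $u_k$ modulo $p$ and to $u_\ell$ modulo $q$. Hence $pq\mid x-z$. Since $u_k$ and $u_\ell$ have the same colour,
$$|z|<\frac nK+r^2\le\frac{2n}K.$$

On the other hand, $x\in W_p\cap W_q$ gives $cq^2-n/2<x\le cp^2+n/2$. Here $q^2\ge pq+ag$ and $p^2\le pq-ag$. So by (2),
$$|x-cpq|\le\frac n2-cag\le\frac{a^2}2-\frac{2n}K.$$
Adding the last two bounds gives $|x-z-cpq|<a^2/2<pq/2$. Thus the integer $(x-z)/(pq)$ is at distance less than $\frac12$ from $c\in\mathbb Z+\frac12$, a contradiction. ∎

To obtain well-spaced primes, we take every $L$th prime.

*Proof of Theorem B.* Fix $K\ge2$, let $n\to\infty$, and put $L=\lfloor t/K^2\rfloor$. For each $j=1,\dots,K-1$, divide the primes $p_i$ with $jKL<i\le(j+1)KL$ into $L$ groups of size $K$, according to $i$ modulo $L$. By (1), Lemma 3 applies to each of these groups, with
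$$a=p_{jKL}\sim\frac jK\sqrt n,\qquad b=p_{(j+1)KL}\sim\frac{j+1}K\sqrt n,\qquad g=\min_{1\le i\le t-L}(p_{i+L}-p_i)\sim\frac{\sqrt n}{K^2}.$$
We have $(b^2-a^2)/(2ag)\to K\big(1+\frac1{2j}\big)$. So for large $n$, the bundles of each group pack into length
$$Kn\left[\Big(1-\frac{j^2}{K^2}+\frac4K\Big)\Big(1+\frac1{2j}\Big)+\frac2K+o(1)\right]\le Kn\Big(1-\frac{j^2}{K^2}+\frac9j\Big),$$
where we used $\frac1{2j}+\frac8K<\frac9j$.

At most $KL+K^2$ bundles remain, and each gets its own window. Using $KL\le t/K$ and $\sum_{j=1}^{K-1}(1-j^2/K^2)\le\frac23K$, we obtain
$$\begin{aligned}\mu(n)&\le(KL+K^2)n+LKn\sum_{j=1}^{K-1}\Big(1-\frac{j^2}{K^2}+\frac9j\Big)\\&\le\Big(\frac23+\frac{10+9\ln K}K+o(1)\Big)nt.\end{aligned}$$
Since $K$ is arbitrary, $\mu(n)\le(\frac23+o(1))nt$. Together with Lemma 1, Section 2 and (1), this gives
$$m(n)\sim\frac23nt\sim\frac43\cdot\frac{n^{3/2}}{\ln n}.\qquad ∎$$
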